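\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\tr}{\mathbf t}
\newcommand{\n}{\mathbf n}
\newcommand{\LL}{\mathcal L}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Leb}{Leb}
\numberwithin{equation}{section}

\title{A Hammersley--Clifford Theorem for Decorated Metric Planar Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

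\begin{abstract}
We classify the rerooting-invariant laws on decorated metric planar maps that satisfy the Markov property, with no assumption on the form of the decoration. Spins take values in any Polish space and vertices have any degree at least two. We show that such a family is a Boltzmann family, whose edges carry the bridges of a symmetric Markov process, if and only if it charges the two pairings of four boundary points. This condition cannot be dropped, but it is automatic when the edges carry Brownian bridges. As a consequence, the characterisation of Araya, Fredes and Sep\'ulveda holds without any of its regularity assumptions, one of which excludes the Gaussian free field. For the free field we also find the exact range of the parameters: on 4-regular maps it is $q\le \frac{2}{3\pi}\lambda^{3/2}$. Finally, we obtain the analogous classification for maps without edge lengths.
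\end{abstract}
\maketitle

\section{Introduction}

When part of a Boltzmann planar map is revealed, the holes are filled with independent Boltzmann maps. This Markov property is the basis of the peeling procedure \cite{Cu}, and it is natural to ask which other laws share it. For undecorated maps, versions of this question have been answered in the half-plane \cite{AR}, in the plane \cite{BL}, and for finite quadrangulations with a boundary \cite{AFS25}.

Araya, Fredes and Sep\'ulveda \cite{AFS26} studied it for decorated metric maps. Here edges are segments of positive length, as in the work of Lupu \cite{Lupu}, and the resulting space carries a continuous function. Their main result \cite[Theorem 4.2]{AFS26}, which is the closest to ours, concerns laws on 4-regular maps indexed by a real boundary condition $b$. It says that a rerooting-invariant family with the Markov property is of Boltzmann type, provided that:
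\begin{enumerate}[label=(H\arabic*)]
\item given the metric map, the spins follow the quadratic Gibbs measure with a prescribed base measure $\mu$, and given the spins, the edges carry independent Brownian bridges;
\item the law is weakly continuous in $b$;
\item the probability of having an edge shorter than $\varepsilon$ tends to $0$ with $\varepsilon$, uniformly in $b$;
\item each law charges maps with an interior vertex.
\end{enumerate}

On a fixed graph an assumption like (H1) is not needed. By the Hammersley--Clifford theorem \cite{HC,Gri}, a Markov field with positive probabilities is a Gibbs field, although this can fail without positivity \cite{Mou}. In this paper we prove the corresponding statement when the map, the lengths and the decoration are all random.

\subsection{Results for metric maps}

Fix a Polish space $S$ of spins. We work with finite planar maps with $k$ boundary half-edges, called legs, whose interior vertices have degree at least $2$. Each edge carries a continuous path in $S$, whose duration is the length of the edge. A \emph{Markov family} is a rerooting-invariant family $(\P^b)$ of laws on such maps, indexed by the boundary spins $b$, that has the Markov property of \cite{AFS26}; see Definition~\ref{d.Markov}. We call it \emph{non-degenerate} if, for every $b\in S^4$,
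\begin{equation}\label{e.nondeg}
\P^b(\text{leg $1$ is joined to leg $2$, and leg $3$ to leg $4$})>0 .
\end{equation}

Boltzmann families are built from two ingredients. The first is a $\sigma$-finite measure $\mu_d$ on $S$ for each degree $d\geq 2$. The second is an \emph{edge measure} $\n=(\n^{x,y})_{x,y\in S}$, where $\n^{x,y}$ is a finite measure on paths from $x$ to $y$. Up to normalisation, $\n$ is the family of bridges, with free duration, of a symmetric Markov process (Definition~\ref{d.edge} and Proposition~\ref{p.process}). The law of the map $\m$, the interior spins $\sigma$ and the paths $\omega$ is then
\begin{equation}\label{e.Boltzmann}
\P^b(\m,d\sigma,d\omega)=\frac1{W(b)}\prod_{v\in V_i(\m)}\mu_{\deg v}(d\sigma_v)\prod_{ij\in E(\m)}\n^{\sigma_i,\sigma_j}(d\omega_{ij}).
\end{equation}
The weights are \emph{admissible} if the normalising constant $W(b)$ is finite for every $b$.

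\begin{thm}\label{t.main}
A family $(\P^b)$ is a non-degenerate Markov family if and only if it is the Boltzmann family \eqref{e.Boltzmann} of some admissible weights $(\n,(\mu_d))$. The weights are unique up to the gauge transformations
\[
\n^{x,y}\mapsto h(x)h(y)\,\n^{x,y},\qquad \mu_d\mapsto h^{-d}\mu_d,\qquad h:S\to(0,\infty)\text{ Borel}.
\]
\end{thm}

None of (H1)--(H4) is assumed. The pair interaction, the vertex measures and the process along the edges are all produced by the Markov property. One might hope to remove \eqref{e.nondeg} as well, but Proposition~\ref{p.counter} gives a real-valued Markov family that is not of product form. Rerooting invariance cannot be removed either (Remark~\ref{r.reroot}).

In the setting of \cite{AFS26}, however, non-degeneracy is automatic. Say that a family with $S=\R^n$ has \emph{Brownian edges} if, given the map, the lengths and the spins at the vertices, the paths are independent Brownian bridges. This is the second half of (H1). Let $\hat\P^{x,y}_\ell$ be the unnormalised Brownian bridge measure of duration $\ell$, and set
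\begin{equation}\label{e.nlambda}
\n_\lambda^{x,y}:=\int_0^\infty e^{-\lambda\ell}\,\hat\P_\ell^{x,y}\,d\ell .
\end{equation}

\begin{thm}\label{t.Brownian}
Let $(\P^b)$ be a Markov family with Brownian edges. Then $n=1$, and there are $\lambda>0$ and measures $(\mu_d)$ such that $(\P^b)$ is the Boltzmann family of $(\n_\lambda,(\mu_d))$. If \textup{(H1)} holds, then $\mu_d=q_d\,\mu$ for some constants $q_d\ge0$.
\end{thm}

For 4-regular maps this gives the conclusion of \cite[Theorem 4.2]{AFS26} without (H2), (H3) and (H4), the last of which only serves to exclude $q_4=0$. Removing (H3) matters: we show in Proposition~\ref{p.short} that it fails for every 4-regular Boltzmann family decorated by the Gaussian free field with $q_4>0$.

\subsection{The range of parameters for the free field}
Theorem~\ref{t.Brownian} leaves open which weights are admissible. We answer this for the free field, that is, for $\mu=\Leb$. Take $\lambda>0$ and weights $q_4,q_6,\dots\ge0$, of which finitely many, and at least one, are non-zero. All other degrees have weight $0$. Define
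\[
V(x):=\frac{\lambda x^2}2-\sum_d\frac{q_d\,x^d}d ,
\]
and let $x_*$ be the unique positive zero of $V'$.

\begin{thm}\label{t.GFF}
The weights $(\n_\lambda,(q_d\Leb))$ are admissible if and only if
\[
\frac1\pi\int_{-x_*}^{x_*}\sqrt{V(x_*)-V(x)}\,dx\ \ge\ 1 .
\]
In that case, for the constant boundary condition with $k$ legs,
\[
W(0^k)=\frac1\pi\int_{-x_*}^{x_*}x^k\sqrt{(\mathsf E-V(x))_+}\,dx,
\]
where $\mathsf E\le V(x_*)$ is fixed by the case $k=0$, in which $W=1$. In particular, the 4-regular Markov families satisfying \textup{(H1)} with $\mu=\Leb$ are exactly the Boltzmann families with
\[
\lambda>0\qquad\text{and}\qquad 0\le q_4\le \frac{2}{3\pi}\,\lambda^{3/2}.
\]
\end{thm}

The formula is known in physics. It is the planar limit of matrix quantum mechanics, found with free fermions by Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ}; see also \cite{KM}. Moreover, a computation of the critical parameter is announced as future work in \cite{AFS26}. What we add is a proof for the sum over maps, including its exact domain of convergence, that starts from the peeling equation and uses no matrix integral.

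\subsection{Non-metric setting}
The proof of Theorem~\ref{t.main} also applies to maps that only carry spins on their vertices. We show in Theorem~\ref{t.nonmetric} that the non-degenerate Markov families are then exactly the nearest-neighbour models, with an arbitrary positive symmetric interaction.

\subsection{Ideas of proof}
\subsubsection*{Characterisation of laws}
As in \cite{AFS25,AFS26}, we compute the probability of one event with two different orders of peeling. Since we have no Hamiltonian to start from, we first build one. The ratio between the probabilities of the two pairings of four legs satisfies a cocycle identity, which comes from six legs. Solving it gives the interaction $G$. We then commute every other peeling step with the removal of an edge between two neighbouring legs. This shows that the weight of the step, once normalised, does not depend on the rest of the boundary. These identities hold for every boundary condition, which is why continuity is never needed. The part concerning edges is in the spirit of the theory of reciprocal processes \cite{Jam} and of processes with identical bridges \cite{Fit}.

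\subsubsection*{Range of parameters}
Exploring the free field until it reaches a given level leaves a constant boundary condition. This observation on first passage sets is made in \cite[Section 1.3]{AFS26}. We use an algebraic form of it to close the peeling equation. The closed equation is a stationary version of the Euler equation of Matytsin \cite{Mat,Gui}, and it can be integrated.

\medskip
The paper is organised as follows. Section~\ref{s.prelim} fixes notation, and Section~\ref{s.Markov} introduces Markov and Boltzmann families. Theorems~\ref{t.main}, \ref{t.Brownian} and \ref{t.GFF} are proved in Sections~\ref{s.char}, \ref{s.Brownian} and \ref{s.GFF} respectively. Section~\ref{s.nonmetric} deals with maps without lengths.

\section{Preliminaries}\label{s.prelim}

\subsection{Planar maps}
A \emph{map with $k\ge1$ legs} is a finite connected planar map with a root vertex of degree $k$. The half-edges at the root vertex are the legs, and they are numbered $1,\dots,k$ in cyclic order. The other vertices form the set $V_i(\m)$ of interior vertices, and have degree at least $2$. Loops and multiple edges are allowed. The only map with no leg is the empty map. Following \cite{AFS26}, we open the root vertex into $k$ phantom vertices on the boundary of a disc.

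An edge joining two legs is a \emph{chord}. A map with no interior vertex is a \emph{chord diagram}, that is, a non-crossing pairing of the legs. We write for instance $12|34$ for the diagram in \eqref{e.nondeg}. Every non-empty chord diagram contains a chord $\{i,i+1\}$, where indices are taken modulo $k$.

For even $k\ge6$, let $\Gamma_k$ be the graph on $\Z/k\Z$ in which $i$ and $j$ are neighbours when $\{i,i+1\}$ and $\{j,j+1\}$ are disjoint. In that case some chord diagram contains both chords. The graph $\Gamma_k$ is the complement of a $k$-cycle, so it is connected.

\subsection{Paths and unnormalised Brownian bridges}
A \emph{path} is a continuous function $\omega:[0,\zeta]\to S$, with duration $\zeta\in(0,\infty)$. A \emph{decorated metric map} consists of a map, called its skeleton, a spin at each interior or phantom vertex, and for each oriented edge a path between the spins of its endpoints. Reversing an edge reverses its path.

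The phantom spins form the boundary condition, which we write as a word $b=b_1\cdots b_k$. Thus $x,y,z$ denote letters, $b,u,w$ denote possibly empty words, and $z^j$ is the letter $z$ repeated $j$ times. A word is called even or odd according to its length.

For $S=\R^n$, let $p_\ell(x,y)=(2\pi\ell)^{-n/2}e^{-|x-y|^2/2\ell}$. The measure $\hat\P^{x,y}_\ell$ is $p_\ell(x,y)$ times the law of the Brownian bridge from $x$ to $y$ of duration $\ell$. Cutting the path at a time $t<\ell$ gives
\begin{equation}\label{e.CK}
\hat\P^{x,y}_\ell=\int dz\;\hat\P^{x,z}_t\otimes\hat\P^{z,y}_{\ell-t}.
\end{equation}

\section{Decorated metric maps: Markov property and associated measures}\label{s.Markov}

\subsection{Markov property}
A \emph{family} is a Borel kernel $b\mapsto\P^b$, where $\P^b$ is a law on decorated metric maps with boundary condition $b$. We consider two kinds of families.
\begin{itemize}
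\item An \emph{even} family is indexed by the even words and carried by maps whose degrees are all even. This includes the 4-regular case.
\item A \emph{general} family is indexed by all words. We then require that, for some even word $b$, a vertex of odd degree appears with positive probability under $\P^b$. (Otherwise, the even words form an even family by themselves.)
\end{itemize}
We say that $\P^b$ \emph{charges} $\m$ if $\P^b(\m)$, the probability that the skeleton is $\m$, is positive.

There are three peeling steps at the first leg of a map with boundary condition $xw$.
\begin{itemize}
\item \textbf{Type 1.} The leg leads to an interior vertex, with degree $d$ and spin $z$. We reveal $d$ and the path on the edge, and contract the edge. The remainder has boundary condition $z^{d-1}w$.
\item \textbf{Type 2.} The leg is joined by a chord to the leg $y$, where $w=uyu'$. We reveal this chord and its path, and remove it. The remainder is a pair of maps, with boundary conditions $u$ and $u'$.
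\item \textbf{Type 3}, with parameter $t>0$. The edge is longer than $t$. We reveal and remove the first $t$ units of its path, which end at some $z$. The remainder has boundary condition $zw$.
\end{itemize}

\begin{defn}\label{d.Markov}
A family is a \emph{Markov family} if the following hold for every $b$.
\begin{enumerate}
\item (Rerooting) Rotating the numbering of the legs sends $\P^b$ to $\P^{b'}$, where $b'$ is the rotated word.
\item (Markov) On the event that a given peeling step occurs, and conditionally on what it reveals, the remaining maps are independent. Each has law $\P^{b'}$, where $b'$ is its boundary condition.
\end{enumerate}
\end{defn}

By rerooting, we may peel at any leg. A peeling step reveals a submap with holes, and every submap with holes is revealed by finitely many steps. So this is the property of \cite[Definition 4.1]{AFS26}, together with rerooting invariance.

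\subsection{Edge measures}
\begin{defn}\label{d.edge}
An \emph{edge measure} is a Borel family of measures $\n^{x,y}$ on paths from $x$ to $y$, with total masses $G(x,y)\in(0,\infty)$, such that:
\begin{enumerate}[label=(E\arabic*)]
\item $\n^{y,x}$ is the time reversal of $\n^{x,y}$;
\item for each $x$ and $t>0$ there is a measure $P^x_t$ on paths of duration $t$ with the following property. For every $y$, cutting at time $t$ sends the restriction of $\n^{x,y}$ to $\{\zeta>t\}$ to $P_t^x(d\omega)\,\n^{\omega(t),y}(d\omega')$.
\end{enumerate}
\end{defn}

By \eqref{e.CK}, for $n=1$ and $\lambda>0$ the family $\n_\lambda$ is an edge measure, with
\begin{equation}\label{e.Green}
G(x,y)=\kappa^{-1}e^{-\kappa|x-y|},\qquad \kappa:=\sqrt{2\lambda}.
\end{equation}
Every edge measure arises from a Markov process in the same way. To see this, fix from now on a point $o\in S$. Gauge transformations preserve edge measures, and the choice $h=\sqrt{G(o,o)}/G(\cdot,o)$ gives $G(\cdot,o)=1$.

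\begin{prop}\label{p.process}
Let $\n$ be an edge measure with $G(\cdot,o)=1$. Then $(\n^{x,o})_{x\in S}$ are the laws of a time-homogeneous Markov process killed at time $\zeta$, and $P_t^x$ is the law of its path up to time $t$ on $\{\zeta>t\}$. There is a $\sigma$-finite measure $\mathsf m$ such that, for all $x$,
\[
\int_0^\infty P^x_t\,dt=\int_S\n^{x,y}\,\mathsf m(dy).
\]
In particular, the resolvent of the process is $\mathsf m$-symmetric, $G$ is its Green function and the $\n^{x,y}$ are its bridges.
\end{prop}
\begin{proof}
The first statement is (E2) with $y=o$. Set $U^x=\int_0^\infty P_t^x\,dt$, and let $\mathsf m$ be the image of $U^o$ by the endpoint of the path. Cut a path distributed as $\n^{x,o}$ at a time distributed as Lebesgue measure on $(0,\zeta)$. By (E2), the first piece is distributed as $U^x$. By (E1), and (E2) applied from $o$, it is also distributed as $\int\n^{x,y}\,\mathsf m(dy)$. Finally, $\mathsf m$ is $\sigma$-finite because the positive function $y\mapsto\n^{o,y}[e^{-\zeta}]$ has integral $U^o[e^{-\zeta}]\le1$.
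\end{proof}

\subsection{Boltzmann families}
In \eqref{e.Boltzmann} the edges are oriented arbitrarily, which does not matter by (E1). We take the family to be even when $\mu_d=0$ for all odd $d$, and general otherwise. In both cases $W>0$ on the words that index it.

\begin{prop}\label{p.easy}
The Boltzmann family of admissible weights is a non-degenerate Markov family.
\end{prop}
\begin{proof}
The weight in \eqref{e.Boltzmann} does not depend on the numbering of the legs, and \eqref{e.nondeg} holds because $G>0$. For each peeling step, the maps in which it occurs are in bijection with the pairs formed by a revealed part and a remainder. The weight is the product of a factor that depends only on the revealed part and of the weights of the remaining maps. This is clear for types 1 and 2, and it is (E2) for type 3. Normalising gives the Markov property.
\end{proof}

\section{Characterisation of Markovian laws on decorated metric maps}\label{s.char}

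Until the end of the proof of Theorem~\ref{t.main}, $(\P^b)$ is a non-degenerate Markov family, and we only consider words that index it. We use the following notation.
\begin{itemize}
\item $c(xy\,|\,w)$ is the probability under $\P^{xyw}$ that the first two legs form a chord.
\item $\Pi_d(xw;d\omega)$ is the probability under $\P^{xw}$ that the first leg leads to an interior vertex of degree $d$, through a path in $d\omega$.
\item $\pi_d(xw;dz)$ is the image of $\Pi_d(xw;\cdot)$ by the endpoint of the path.
\end{itemize}

\subsection{The weight of chords}

\begin{lemma}\label{l.positive}
All the numbers $c(xy\,|\,w)$ are positive. If $b$ is even, $\P^b$ charges every chord diagram.
\end{lemma}
\begin{proof}
For the empty word, note that $c(xy\,|\,xy)\,c(xy\,|\,\emptyset)=\P^{xyxy}(12|34)>0$.

\emph{Step 1: if $\P^b$ charges one chord diagram, it charges all of them.} We use induction on the number $k$ of legs. The case $k=4$ follows from \eqref{e.nondeg} and rerooting. For $k\ge6$, call $i$ good if some charged diagram contains $\{i,i+1\}$. If $i$ is good, a step of type 2 and the induction hypothesis show that every diagram containing $\{i,i+1\}$ is charged. So the neighbours of $i$ in $\Gamma_k$ are good. Since $\Gamma_k$ is connected, every $i$ is good and every diagram is charged.

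\emph{Step 2: suppose that $k\ge3$ and that $\P^b$ charges a map with $N$ interior vertices. Then, for any two consecutive legs, it charges a map with $N$ interior vertices in which they form a chord.} We use induction on $N$, the case $N=0$ being Step 1. By rerooting, assume that the two legs are $1$ and $2$. If $N\ge1$, some leg $i$ of the charged map leads to an interior vertex, and we peel it. With positive probability, the law of the remainder charges a map with $N-1$ interior vertices and at least $k$ legs. The induction hypothesis applies to this law.

If $i\notin\{1,2\}$, we apply it to legs $1$ and $2$, and we are done. If $i=2$, we apply it to the last new leg and the old leg $3$. It follows that $\P^b$ charges a map with $N$ interior vertices in which leg $3$ leads to an interior vertex, and we are back in the first case. If $i=1$, we do the same with leg $k$.

Every $\P^b$ charges some map, so Step 2 gives the first statement. The second follows by removing chords between consecutive legs one at a time.
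\end{proof}

\begin{lemma}\label{l.G}
There are a symmetric Borel function $G:S^2\to(0,\infty)$ and a positive, Borel, rotation-invariant function $W$ on even words, with $W(\emptyset)=1$, such that for every even word $w$
\begin{equation}\label{e.c}
c(xy\,|\,w)=G(x,y)\,\frac{W(w)}{W(xyw)} .
\end{equation}
\end{lemma}
\begin{proof}
For $b=x_1x_2x_3x_4$, define
\[
r(x_1,x_2,x_3,x_4):=\log\frac{\P^b(12|34)}{\P^b(23|41)} .
\]
By rerooting, $r$ changes sign under a rotation of its arguments by one place. Now take $b=x_1\cdots x_6$, and consider the two chains of diagrams
\[
12|34|56\ \to\ 12|36|45\ \to\ 23|45|61,\qquad\quad 12|34|56\ \to\ 25|34|61\ \to\ 23|45|61 .
\]
Two successive diagrams share a chord between consecutive legs. Peeling this chord expresses the ratio of their probabilities in terms of $r$. The two chains have the same ends, so
\begin{equation}\label{e.cocycle}
r(x_3,x_4,x_5,x_6)+r(x_1,x_2,x_3,x_6)=r(x_1,x_2,x_5,x_6)+r(x_3,x_4,x_5,x_2).
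\end{equation}

Taking $x_2=x_6$ shows that $r(x,y,z,y)$ does not depend on $z$. As it equals $r(z,y,x,y)$, it does not depend on $x$ either. Hence $r(x,y,z,y)=r(y,y,y,y)=0$. Define $g(x,y):=r(x,y,o,o)=r(o,o,x,y)$, and note that $g(x,o)=g(o,x)=0$. Taking $x_1=x_2=o$ in \eqref{e.cocycle} gives
\[
r(x,y,z,y')-r(x,y,z,o)=g(z,y')-g(x,y').
\]
The case $y'=y$ identifies $r(x,y,z,o)$, and we obtain
\begin{equation}\label{e.rg}
r(x,y,z,y')=g(x,y)-g(z,y)+g(z,y')-g(x,y').
\end{equation}
In particular, $g(x,y)=-r(o,x,y,o)=g(y,x)$. We set $G:=e^g$.

For a chord diagram $\tr$, let $G_b(\tr)$ be the product of $G(b_i,b_j)$ over its chords. We show by induction on $k$ that $G_b(\tr)/\P^b(\tr)$ does not depend on $\tr$. For $k=4$ this is \eqref{e.rg}. For $k\ge6$, a step of type 2 shows that the ratio is constant on the diagrams that contain $\{i,i+1\}$. These constants agree for neighbours in $\Gamma_k$, so they are all equal. We call the common value $W(b)$. Then \eqref{e.c} follows by peeling the chord $\{1,2\}$ in any diagram that contains it.
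\end{proof}

Let $Q^{x,y}$ be the law of the path from $x$ to $y$ under $\P^{xy}$, conditioned on the map being a single chord. We define
\[
\n^{x,y}:=G(x,y)\,Q^{x,y}.
\]
By rerooting, $\n$ satisfies (E1).

\subsection{The weight of vertices}
In the next lemma, $z$ denotes the endpoint of $\omega$.

\begin{lemma}\label{l.commute}
Under $\P^{xyw}$, given that the first two legs form a chord, its path has law $Q^{x,y}$. Furthermore,
\begin{align}
\Pi_d(xuyy'u';d\omega)\;c(yy'\,|\,u'z^{d-1}u)&=c(yy'\,|\,u'xu)\;\Pi_d(xuu';d\omega),\label{e.C1}\\
\Pi_d(xyw;d\omega)\;c(zy\,|\,wz^{d-2})&=\int_{z\in S}\pi_d(ywx;dz)\;c(xz\,|\,z^{d-2}w)\;Q^{x,z}(d\omega),\label{e.C2}\\
\pi_d(xyw;dz)\;\pi_{d'}(ywz^{d-1};dz')&=\pi_{d'}(ywx;dz')\;\pi_d(x\,(z')^{d'-1}w;dz).\label{e.C3}
\end{align}
Finally, for every word $xw$,
\begin{equation}\label{e.PiQ}
\Pi_d(xw;d\omega)=\int_S\pi_d(xw;dz)\,Q^{x,z}(d\omega).
\end{equation}
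\end{lemma}
\begin{proof}
Given that the chord is present, its path is independent of the remainder. So we may also condition on the whole skeleton being some charged map. We now peel this map in another order: first all interior vertices, then all remaining chords except ours. Our chord then fills a hole with boundary condition $xy$, so its path has law $Q^{x,y}$.

Each of \eqref{e.C1}--\eqref{e.C3} computes the probability of one event with two orders of peeling.
\begin{itemize}
\item In \eqref{e.C1}, the leg $x$ leads to a vertex of degree $d$, and the legs $y,y'$ form a chord.
\item In \eqref{e.C2}, the legs $x$ and $y$ lead to the same vertex of degree $d$, and the face between them is bounded by these two edges only. After one of the two edges is peeled, the other becomes a chord between consecutive legs.
\item In \eqref{e.C3}, the legs $x$ and $y$ lead to distinct vertices, of degrees $d$ and $d'$.
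\end{itemize}
Since $c>0$, \eqref{e.C2} implies \eqref{e.PiQ} for words of length at least two. The case of one letter then follows from \eqref{e.C1} with $u=u'=\emptyset$.
\end{proof}

\begin{lemma}\label{l.mu}
The function $W$ has a positive, Borel, rotation-invariant extension to all the words that index the family, for which \eqref{e.c} still holds, and there are $\sigma$-finite measures $\mu_d$ such that
\begin{equation}\label{e.pi}
\pi_d(xw;dz)=G(x,z)\,\frac{W(z^{d-1}w)}{W(xw)}\,\mu_d(dz).
\end{equation}
\end{lemma}

For an even family, only Step 2 below is needed, with $d$ even.

\begin{proof}
\emph{Step 1: odd words.} For a general family, some even word charges a map with a vertex of odd degree, and hence with at least two. Peel its interior vertices one at a time. The parity of the boundary changes exactly when a vertex of odd degree is revealed. Therefore:
\begin{equation}\label{e.odd}
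\text{for each parity, there are a word $b$ of that parity and an odd $d$ with }\pi_d(b;\cdot)\ne0.
\end{equation}
When $xw$ and $d$ are odd, the word $z^{d-1}w$ is even, and we can define
\[
\nu_d(xw;dz):=\frac{\pi_d(xw;dz)}{G(x,z)\,W(z^{d-1}w)}.
\]
We regard $\nu(xw):=(\nu_d(xw;\cdot))_{d\text{ odd}}$ as one $\sigma$-finite measure on $\{3,5,\dots\}\times S$. Insert \eqref{e.c}, for even words, into \eqref{e.C2} and \eqref{e.C1}. The first identity says that $\nu$ is rotation invariant, and the second that
\[
\nu(yy'w)=\frac{c(yy'\,|\,w)}{G(y,y')}\,\nu(w).
\]
Any two odd words are related by rotations and by insertions or deletions of two consecutive letters; for instance $x\to xyy\to y$. So all the measures $\nu(b)$ are positive multiples of $\nu(o)$, which is non-zero by \eqref{e.odd}. We define $W(b)$ by $\nu(b)=\nu(o)/W(b)$. Then \eqref{e.c} holds for odd words. The function $W$ is Borel, since it is a finite product of values of $c$, $G$ and their inverses.

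\emph{Step 2: dependence on the boundary.} Let $\mu_d(xw;dz)$ be the measure for which \eqref{e.pi} holds for the word $xw$. It is $\sigma$-finite. Inserting \eqref{e.c} into \eqref{e.C2} and \eqref{e.C1} gives
\[
\mu_d(xyw;\cdot)=\mu_d(ywx;\cdot),\qquad \mu_d(xuyy'u';\cdot)=\mu_d(xuu';\cdot).
\]
These moves connect any two non-empty words of the same parity. So $\mu_d(b;\cdot)$ equals a fixed measure $\mu_d^0$ for even $b$, and a fixed measure $\mu_d^1$ for odd $b$.

\emph{Step 3: the two parities agree.} Apply \eqref{e.C3} to a word of length three, with $d'$ odd. The factors $G$ and $W$ are the same on both sides, which leaves
\[
\mu_d^1\otimes\mu^1_{d'}=\mu_d^0\otimes\mu_{d'}^1\quad(d\text{ even}),\qquad\quad \mu_d^1\otimes\mu^0_{d'}=\mu_d^0\otimes\mu_{d'}^1\quad(d\text{ odd}).
\]
By \eqref{e.odd}, it follows that $\mu_d^0=\mu_d^1$ for even $d$, and that $\mu_d^0=\alpha\mu_d^1$ for odd $d$, with a single constant $\alpha\in(0,\infty)$. Multiply $W$ by $\sqrt\alpha$ on odd words. This preserves \eqref{e.c} and the measures with even $d$. For odd $d$, it multiplies $\mu^1_d$ by $\sqrt\alpha$ and divides $\mu_d^0$ by $\sqrt\alpha$, so they become equal.
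\end{proof}

\subsection{The weight of paths}
This is the only place where steps of type 3 are used.

\begin{lemma}\label{l.E2}
The family $\n$ is an edge measure.
\end{lemma}
\begin{proof}
It remains to check (E2). Let $T_t(xw;d\omega)$ be the probability under $\P^{xw}$ that the first edge is longer than $t$ and starts with a path in $d\omega$. Write $z=\omega(t)$, and set
\[
P_t(xw;d\omega):=\frac{W(xw)}{W(zw)}\,T_t(xw;d\omega).
\]
Under $\P^{xyy'y''}$, we commute this step with the removal of a chord between $y'$ and $y''$:
\[
T_t(xyy'y'';d\omega)\,c(y'y''\,|\,zy)=c(y'y''\,|\,xy)\,T_t(xy;d\omega).
\]
By \eqref{e.c}, this says that $P_t(xyy'y'';\cdot)=P_t(xy;\cdot)$. Removing instead a chord between $y$ and $y'$ gives $P_t(xyy'y'';\cdot)=P_t(xy'';\cdot)$. Hence $P^x_t:=P_t(xy;\cdot)$ does not depend on $y$.

Under $\P^{xy}$, on the event that the map is a single chord, the path is distributed as $\n^{x,y}/W(xy)$. By a step of type 3, on $\{\zeta>t\}$ its two pieces are distributed as $T_t(xy;d\omega)\,\n^{z,y}(d\omega')/W(zy)$. This is (E2).
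\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
One direction is Proposition~\ref{p.easy}. For the other, we prove \eqref{e.Boltzmann} on each skeleton, by induction on the number of edges. In a non-empty map, either some leg leads to an interior vertex, or two consecutive legs form a chord. By rerooting, we may assume that this happens at the first leg. By Lemmas~\ref{l.G}--\ref{l.mu}, the corresponding step has probability
\[
\frac{W(b')}{W(b)}\,\mu_d(dz)\,\n^{x,z}(d\omega)\qquad\text{or}\qquad\frac{W(b')}{W(b)}\,\n^{x,y}(d\omega),
\]
where $b'$ is the boundary condition of the remainder. The Markov property and the induction hypothesis give \eqref{e.Boltzmann}. Summing over skeletons shows that $W(b)$ is the normalising constant, so the weights are admissible.

For uniqueness, take any weights that represent the family, in the gauge $G(\cdot,o)=1$. Then $\log G(x,y)=r(x,y,o,o)$ and $\n^{x,y}=G(x,y)Q^{x,y}$, so $\n$ is determined. The probabilities of chord diagrams then determine $W$ on even words. Maps with two legs and one interior vertex determine $\mu_d$ for even $d$. Maps with two legs and two interior vertices determine $\mu_d\otimes\mu_d$, and hence $\mu_d$, for odd $d$.
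\end{proof}

For real decorations, a little continuity forces the interaction \eqref{e.Green}, up to a change of coordinate.

\begin{cor}
Let $S=\R$, and take a non-degenerate Markov family for which the probability in \eqref{e.nondeg} is continuous in $b$. Then, in a suitable gauge, $G(x,y)=e^{-|s(x)-s(y)|}$ for a continuous non-decreasing function $s$.
\end{cor}
\begin{proof}
The function $G$ of Lemma~\ref{l.G} is continuous. Fix $x<z$. Let $T$ be the hitting time of $z$, and $T_j$ the first multiple of $2^{-j}$ strictly after $T$. By (E2), the quantity
\[
\n^{x,y}\big[\1_{T_j<\zeta}\,\1_{|\omega(T_j)-z|\le1}\,/\,G(\omega(T_j),y)\big]
\]
does not depend on $y$. By dominated convergence, neither does $\varphi:=\n^{x,y}(T<\zeta)/G(z,y)$. For $y>z$ this reads $G(x,y)=\varphi\,G(z,y)$, and letting $y\downarrow z$ gives $\varphi=G(x,z)/G(z,z)$. Taking $y=x$ gives $G(x,z)^2\le G(x,x)G(z,z)$. So in the gauge where $G=1$ on the diagonal, $G\le1$ and $G(x,y)=G(x,z)G(z,y)$ for $x\le z\le y$. The result follows.
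\end{proof}

\subsection{The hypotheses cannot be removed}

\begin{prop}\label{p.counter}
There is a Markov family with $S=\R$ that is not of the form \eqref{e.Boltzmann}, even if the measures $\n^{x,y}$ are allowed to vanish.
\end{prop}
\begin{proof}
Call $[0,\infty)$ and $(-\infty,0)$ the two sides. Define $\n_+$ and $\n_-$ as in \eqref{e.nlambda} with $\lambda=1$, but from Brownian motion reflected in $[0,\infty)$ and in $(-\infty,0]$ respectively. If $x$ and $y$ are on the same side, let $\n^{x,y}$ be $\n^{x,y}_+$ or $\n^{x,y}_-$ accordingly. If $x\ge0>y$, let $\n^{x,y}$ be the image of $\n_+^{x,0}\otimes\n_-^{0,y}$ by concatenation, and let $\n^{y,x}$ be its reversal.

For a chord diagram $\tr$, let $N_b(\tr)$ be the number of chords whose ends are on different sides. For even $b$, let $\P^b$ be proportional to $\prod\n^{b_i,b_j}$ on the chord diagrams that minimise $N_b$, and zero on all other maps. This family is invariant under rerooting. Steps of type 1 never occur. The Markov property holds for type 2, because the minimisers containing a given chord, if there are any, are the pairs of minimisers for the two parts it separates.

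Consider a step of type 3 from $x$, ending at $z$, and let $b'$ be the new boundary condition. Almost surely $z\ne0$. Let $y$ be the spin at the other end of the chord.
\begin{itemize}
\item Suppose that $z$ is on the side of $x$. For every $y$, the weight of the chord factorises as in (E2), where $P_t^x$ is reflected Brownian motion killed at rate $1$. Moreover $N_{b'}=N_b$. So the remainder has law $\P^{b'}$.
\item Suppose that $z$ is on the other side. Then so is $y$, and the weight again factorises, with a first factor that is the same for all such $y$. The diagrams that contribute are the minimisers of $N_b$ in which our chord changes side. Now $N_{b'}=N_b-1$ on diagrams where it changes side, and $N_{b'}=N_b+1$ on the others. So if some diagram contributes, the contributing diagrams are exactly the minimisers of $N_{b'}$. Again the remainder has law $\P^{b'}$.
\end{itemize}

Every $\P^{xy}$ is carried by a single chord. A representation \eqref{e.Boltzmann} would thus have non-zero edge weights for all $x,y$, and would charge every chord diagram. But for $b=(1,1,-1,-1)$, the diagram $23|41$ is not charged.
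\end{proof}

\begin{rem}\label{r.reroot}
Rerooting invariance does not follow from the Markov property if the legs of each hole are numbered by a fixed rule. Take a 4-regular Boltzmann family. Colour the faces in chessboard fashion, with the face between legs $1$ and $2$ black, and give an extra weight $\theta\in(0,1)$ to each black face. The number of black faces is additive under peeling, up to a constant depending on the step. So the new family has the Markov property when the legs of the holes are numbered in a way that preserves the colours. It is not invariant under rerooting, since $12|34$ has two black faces and $23|41$ has one.
\end{rem}

\section{Brownian edges}\label{s.Brownian}

In this section, $(\P^b)$ is a Markov family with Brownian edges, and $S=\R^n$.

\begin{lemma}\label{l.auto}
The family is non-degenerate.
\end{lemma}
\begin{proof}
We first show that the set of charged maps depends only on the length $k$ of $b$. Perform a step of type 3 with parameter $t$ at each leg in turn. Let $A_t$ be the event that all these steps occur, and let $B\in S^k$ be the new boundary condition. Edges have positive length, so $\P^b(A_t)\to1$ as $t\to0$. By the Markov property,
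\begin{equation}\label{e.tips}
\P^b(\m,\ A_t,\ B\in db')=\P^{b'}(\m)\;\P^b(A_t,\ B\in db').
\end{equation}
Given the metric map and the spins, on $A_t$ the vector $B$ is a non-degenerate Gaussian vector. Hence each of the measures $\P^b(\m,A_t,B\in\cdot)$ and $\P^b(A_t,B\in\cdot)$ is either zero or equivalent to Lebesgue measure. If one $b$ charges $\m$, then \eqref{e.tips} with small $t$ shows that $\P^{b'}(\m)>0$ for almost every $b'$. Integrating \eqref{e.tips} then shows that every $b$ charges $\m$.

Now take a charged map with four legs, and peel all its interior vertices. The number of legs does not decrease, so some boundary condition charges a chord diagram with at least four legs. Remove chords between consecutive legs until four legs remain. Up to rerooting, we find that $12|34$ is charged for some $b$, and hence for all $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Brownian}]
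By Lemma~\ref{l.auto} and Theorem~\ref{t.main}, the family is Boltzmann. As the edges are Brownian,
\[
\n^{x,y}=\int\rho^{x,y}(d\ell)\,\hat\P_\ell^{x,y},
\]
where $\rho^{x,y}=\rho^{y,x}$ is a non-zero, locally finite measure on $(0,\infty)$. Let $P_t(x,dz)$ be the image of $P_t^x$ by the endpoint. In (E2), keep only the endpoint of the first piece and the duration of the second. Using \eqref{e.CK} and dividing by $p_\ell(z,y)$, we get
\[
p_t(x,z)\,dz\;\rho^{x,y}(t+d\ell)=P_t(x,dz)\,\rho^{z,y}(d\ell).
\]
Since $\rho^{z,y}\ne0$, we can write $P_t(x,dz)=a_t(x,z)\,p_t(x,z)\,dz$. Then, for every $x,y,t$,
\begin{equation}\label{e.shift}
\rho^{x,y}(t+\cdot)=a_t(x,z)\,\rho^{z,y}\qquad\text{for almost every }z.
\end{equation}

Fix $y$, and choose $x_0,t_0$ such that $\rho:=\rho^{x_0,y}(t_0+\cdot)$ is non-zero. By \eqref{e.shift}, $\rho^{z,y}$ is a multiple of $\rho$ for almost every $z$. By \eqref{e.shift} again, $\rho^{x,y}(t+\cdot)$ is a multiple of $\rho$ for \emph{every} $x$ and $t>0$. In particular, $\rho(t+\cdot)=\gamma(t)\rho$ for a measurable multiplicative function $\gamma$, which is positive near $0$. So $\gamma(t)=e^{-\lambda_yt}$, and $\rho$ is a multiple of $e^{-\lambda_y\ell}d\ell$. Letting $t\to0$, we find that for every $x$
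\[
\rho^{x,y}(d\ell)=H(x,y)\,e^{-\lambda_y\ell}\,d\ell,\qquad H(x,y)>0 .
\]
By symmetry, $\lambda_y=\lambda$ is constant and $H$ is symmetric. The mass of $\n^{x,x}$ is finite, so $\int_0^\infty e^{-\lambda\ell}\ell^{-n/2}d\ell<\infty$. This forces $n=1$ and $\lambda>0$.

Now \eqref{e.shift} says that $e^{-\lambda t}H(x,y)=a_t(x,z)H(z,y)$ for almost every $z$. Comparing $y$ with $o$, we get $H(x,y)/H(x,o)=H(z,y)/H(z,o)$ for every $x$ and almost every $z$. So this ratio does not depend on $x$. Therefore $H(x,y)=H(x,o)H(o,y)/H(o,o)$, and a gauge transformation turns $\n$ into $\n_\lambda$.

Finally, assume (H1) and suppose that $\mu_d\ne0$. Consider the map with $d$ legs attached to one interior vertex. Given the lengths, the law of its spin is proportional to $\prod_ip_{\ell_i}(b_i,z)\,\mu_d(dz)$. By (H1), it is also proportional to $\prod_ip_{\ell_i}(b_i,z)\,\mu(dz)$. Hence $\mu_d=q_d\mu$.
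\end{proof}

\section{The Gaussian free field}\label{s.GFF}

We now take the weights of Theorem~\ref{t.GFF}, so that $G$ is given by \eqref{e.Green}. Fix a metric map, with edge lengths $\ell_{ij}$. The Gaussian integral over its spins with boundary condition $b$ equals the same integral with boundary condition $0^k$, multiplied by
\begin{equation}\label{e.energy}
\exp\Big(-\sum_{ij}\frac{(\phi_i-\phi_j)^2}{2\ell_{ij}}\Big),\qquad\phi\text{ the harmonic extension of }b.
\end{equation}
Hence $W(b)\le W(0^k)$, and the weights are admissible if and only if all the $W(0^k)$ are finite.

\subsection{Closing the peeling equation}
We replace $q_d$ by $q_d\tau^{d/2-1}$, where $\tau$ is a formal variable. Accordingly, set
\[
V_\tau(x):=\tau^{-1}V(\sqrt\tau\,x),\qquad U(x):=\lambda x-V_\tau'(x)=\sum_dq_d\tau^{d/2-1}x^{d-1}.
\]
Introduce non-commuting letters $X_s$, for $s\in\R$, and write $\br{X_{b_1}\cdots X_{b_k}}\in\R[[\tau]]$ for the resulting $W(b)$. We extend the bracket linearly, with $\br1=1$. It is invariant under rotation of the word, under translation of all the spins, and under $b\mapsto-b$.

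Each coefficient in $\tau$ is a finite sum of integrals. It is bounded in $b$, as we see by integrating along a spanning forest rooted at the legs. It is continuous in $b$, because $G(x,y)\le e^{\kappa|x-x'|}G(x',y)$. All limits, derivatives and integrals below are taken coefficient by coefficient. Peeling the first leg gives, for any word $Y$,
\begin{equation}\label{e.Tutte}
\br{X_sY}=\sum_{Y=Y_1X_yY_2}G(s,y)\br{Y_1}\br{Y_2}+\int_\R G(s,z)\br{U(X_z)Y}\,dz .
\end{equation}
Let $m_k:=\br{X_0^k}$ and $R(x):=\sum_{k\ge0}m_kx^{-k-1}$. For $F\in\R((1/x))[[\tau]]$, we write $[F]_+$ for its polynomial part in $x$, and $[F]_-=F-[F]_+$.

\begin{prop}\label{p.curve}
There is $\mathsf E\in\R[[\tau]]$, with $\mathsf E(0)=\kappa$, such that $R=-\big[\sqrt{V_\tau-\mathsf E}\,\big]_-$. Here the square root is the one whose leading term at $\tau=0$ is $\kappa x/2$.
\end{prop}

The key is the following claim, whose proof we postpone. We write $\partial_s^+$ for the right derivative in $s$, with $Y$ held fixed.

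\begin{claim}\label{c.drift}
There is $a\in\R[x][[\tau]]$, equal to $-\kappa x$ at $\tau=0$, such that $\partial_s^+\br{X_sY}=\br{a(X_s)Y}$ whenever all the letters of $Y$ have index at most $s$.
\end{claim}

\begin{proof}[Proof of Proposition~\ref{p.curve}]
Differentiating \eqref{e.Tutte}, with the convention $\operatorname{sgn}(0)=1$, we get
\begin{equation}\label{e.derivative}
\partial_s^+\br{X_sY}=-\sum_{Y=Y_1X_yY_2}\operatorname{sgn}(s-y)\,e^{-\kappa|s-y|}\br{Y_1}\br{Y_2}+\int_\R\partial_sG(s,z)\br{U(X_z)Y}\,dz .
\end{equation}
The integral is continuous in $s$ and in the indices of $Y$.

\emph{First equation.} Take $s=0$ and $Y=X_0^k$. The integral vanishes by symmetry, so Claim~\ref{c.drift} gives $\br{a(X_0)X_0^k}=-\sum_{i+j=k-1}m_im_j$. In other words,
\begin{equation}\label{e.first}
[aR]_-=-R^2 .
\end{equation}

\emph{Second equation.} Let $Y$ have non-positive indices. For $g\in\R[x][[\tau]]$, define $\LL g:=ag'+2\,([gR]_+)'$. We show that, for $s>0$,
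\begin{equation}\label{e.generator}
\frac d{ds}\br{g(X_s)Y}=\br{(\LL g)(X_s)Y}.
\end{equation}
It is enough to take $g=x^k$. Consider $F(s_1,\dots,s_k)=\br{X_{s_1}\cdots X_{s_k}Y}$ on $(0,\infty)^k$. By \eqref{e.derivative} and rotation invariance,
\[
\partial_i^+F=K_i-\sum_{j\ne i}\operatorname{sgn}(s_i-s_j)\,e^{-\kappa|s_i-s_j|}\,C_{ij}.
\]
Here $K_i$ is continuous, and $C_{ij}=C_{ji}$ is the product of the two brackets separated by the chord $\{i,j\}$. When the $s_i$ are distinct, $F$ is $C^1$ and the terms $C_{ij}$ cancel in pairs in $\sum_i\partial_iF$. So the increment of $F$ along the direction $(1,\dots,1)$ is the integral of $\sum_iK_i$. By continuity, this remains true when the $s_i$ are all equal to $s$. At such a point, Claim~\ref{c.drift} gives
\[
K_i=\br{a(X_s)X_s^{k-1}Y}+\sum_{j\ne i}C_{ij},\qquad C_{ij}=m_{|i-j|-1}\,\br{X_s^{k-|i-j|-1}Y}.
\]
Summing over $i$ yields \eqref{e.generator}, because $([x^kR]_+)'=\sum_{l=0}^{k-2}(k-1-l)\,m_l\,x^{k-2-l}$.

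As $\LL x=a$, two applications of \eqref{e.generator} give $\partial_s^2\br{X_sY}=\br{(\LL a)(X_s)Y}$ for $s>0$. On the other hand, $\frac12\partial_s^2G=\lambda G-\delta$, so \eqref{e.Tutte} gives $\partial_s^2\br{X_sY}=2\br{V_\tau'(X_s)Y}$. Letting $s\downarrow0$, we find that
\[
\br{(\LL a-2V_\tau')(X_0)\,X_0^k}=0\qquad\text{for all }k.
\]
At $\tau=0$, the $m_k$ are the moments of a semicircle law, for which no non-zero polynomial is orthogonal to all the monomials. Looking at the lowest non-zero order in $\tau$, we conclude that
\begin{equation}\label{e.second}
\LL a=2V_\tau' .
\end{equation}

\emph{Conclusion.} By \eqref{e.first}, $(R+a/2)^2=a^2/4+[aR]_+$. The derivative in $x$ of the right-hand side is $\LL a/2$, which is $V_\tau'$ by \eqref{e.second}. Hence $(R+a/2)^2=V_\tau-\mathsf E$ for some $\mathsf E\in\R[[\tau]]$. At $\tau=0$ we have $a=-\kappa x$. This gives $\mathsf E(0)=\kappa$ and fixes the sign of the square root.
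\end{proof}

\begin{proof}[Proof of Claim~\ref{c.drift}]
By translation, it is enough to differentiate at $s=0$. For $s\ge0$, set
\[
D(s,y):=G(s,y)-e^{-\kappa s}G(0,y).
\]
This vanishes for $y\le0$, and it lies between $0$ and $G(s,y)$. Subtracting \eqref{e.Tutte} at $0$ from \eqref{e.Tutte} at $s$, we get for any word $Y'$
\begin{equation}\label{e.Dirichlet}
\br{X_sY'}=e^{-\kappa s}\br{X_0Y'}+\sum_{Y'=Y_1X_yY_2}D(s,y)\br{Y_1}\br{Y_2}+\int_0^\infty D(s,z)\br{U(X_z)Y'}\,dz .
\end{equation}

To each word $Z$ with non-negative indices we associate $f_Z\in\R[x][[\tau]]$, extended linearly in $Z$, such that
\begin{equation}\label{e.projection}
\br{ZY}=\br{f_Z(X_0)Y}\qquad\text{for every $Y$ with non-positive indices.}
\end{equation}
If $Z=X_0^j$, we set $f_Z=x^j$. Otherwise we write $Z=X_0^jX_sZ'$ with $s>0$, and set
\[
f_Z:=e^{-\kappa s}f_{X_0^{j+1}Z'}+\sum_{Z'=Z_1X_yZ_2}D(s,y)\br{Z_1}\,f_{X_0^jZ_2}+\int_0^\infty D(s,z)\,f_{X_0^jU(X_z)Z'}\,dz .
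\]
The first two terms involve fewer positive indices, and the last is divisible by $\tau$. So this defines $f_Z$ by induction on the order in $\tau$, and then on the number of positive indices. The same induction shows that, for a given order and a given length of $Z$, the degree and the coefficients of $f_Z$ are bounded and measurable in the indices. In particular the integrals converge. It also proves \eqref{e.projection}: apply \eqref{e.Dirichlet} at the letter $X_s$, and note that chords to $Y$ or to $X_0^j$ have weight $D=0$.

Finally, take $Y'=Y$ in \eqref{e.Dirichlet}, so that the sum vanishes. As $s\downarrow0$, $D(s,z)/s$ converges to $2e^{-\kappa z}$ in $L^1(0,\infty)$. So the claim holds with
\[
a:=-\kappa x+2\int_0^\infty e^{-\kappa z}f_{U(X_z)}\,dz .\qedhere
\]
\end{proof}

\subsection{The critical point}
We use Pringsheim's theorem \cite[Theorem IV.6]{FS}: a power series with non-negative coefficients and finite radius of convergence $r$ has a singularity at the point $r$.

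\begin{proof}[Proof of Theorem~\ref{t.GFF}]
For $0<\eta\le\eta_c:=V(x_*)$, define
\[
I_k(\eta):=\frac1\pi\int_{-x_*}^{x_*}x^k\sqrt{(\eta-V(x))_+}\,dx,\qquad \tau_c:=I_0(\eta_c).
\]
The function $V$ is even, and $V'>0$ on $(0,x_*)$. So each $I_k$ is continuous on $(0,\eta_c]$, and analytic on $(0,\eta_c)$, where it is a contour integral. Moreover $I_0'>0$ and $I_0(0+)=0$. Let $\eta(\cdot):(0,\tau_c]\to(0,\eta_c]$ be the inverse of $I_0$.

\emph{Step 1: small $\tau$.} Fix $\varrho>2/\sqrt\kappa$. The functions
\[
M_k(\tau,e):=-\frac1{2\pi i}\oint_{|x|=\varrho}x^k\sqrt{V_\tau(x)-e}\,dx
\]
are analytic near $(0,\kappa)$. Proposition~\ref{p.curve} says that $m_k=M_k(\tau,\mathsf E(\tau))$ as formal series. We have $m_0=1$ and $M_0(0,e)=e/\kappa$. By the implicit function theorem, $\mathsf E$ converges near $0$, and then so do all the $m_k$.

For small $\tau>0$, the polynomial $V_\tau-e$ has exactly two zeros inside the contour, and they are real. Collapsing the contour onto the segment between them gives $M_k(\tau,e)=\tau^{-1-k/2}I_k(\tau e)$. Hence $\tau\mathsf E(\tau)=\eta(\tau)$, and
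\begin{equation}\label{e.moments}
m_k(\tau)=\tau^{-1-k/2}\,I_k(\eta(\tau)).
\end{equation}

\emph{Step 2: convergence up to $\tau_c$.} The right-hand side of \eqref{e.moments} is analytic on $(0,\tau_c)$, and $m_k$ has non-negative coefficients. By Pringsheim's theorem, $m_k$ converges and \eqref{e.moments} holds on $(0,\tau_c)$. By monotone convergence, the same is true at $\tau_c$. If $\tau_c\ge1$, taking $\tau=1$ gives admissibility and the formula for $W(0^k)$.

\emph{Step 3: divergence beyond $\tau_c$.} Suppose that $\tau_c<1$ and that all the $m_k$ converge at $1$. An integration by parts gives
\[
\eta\,I_0(\eta)=\frac1\pi\int_{-x_*}^{x_*}\Big(V(x)+\tfrac32xV'(x)\Big)\sqrt{(\eta-V(x))_+}\,dx .
\]
So $\tau\eta(\tau)$ is a finite linear combination of the series $\tau^{1+k/2}m_k(\tau)$ with $k$ even. Therefore $\eta(\cdot)$ extends analytically across $\tau_c$. It follows that $\delta:=\eta_c-\eta(\tau)$ is comparable to $(\tau_c-\tau)^j$ as $\tau\uparrow\tau_c$, for some integer $j\ge1$.

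On the other hand $V''(x_*)<0$, so $A(x):=\eta_c-V(x)$ is comparable to $(x_*-|x|)^2$ on $[-x_*,x_*]$. Thus
\[
\tau_c-\tau=\frac1\pi\int_{-x_*}^{x_*}\Big(\sqrt A-\sqrt{(A-\delta)_+}\Big)\,dx\asymp\int_{-x_*}^{x_*}\min\Big(\sqrt A,\frac\delta{\sqrt A}\Big)\,dx\asymp\delta\log\frac1\delta .
\]
These two estimates are incompatible, so the weights are not admissible.

In the 4-regular case, $x_*^2=\lambda/q_4$ and $\eta_c-V(x)=\frac{q_4}4(x_*^2-x^2)^2$. Hence $\tau_c=2\lambda^{3/2}/(3\pi q_4)$. The case $q_4=0$ is clearly admissible. The last statement of the theorem now follows from Theorem~\ref{t.Brownian} and Proposition~\ref{p.easy}.
\end{proof}

\subsection{Short edges}
We finish by showing that the free field does not satisfy (H3).

\begin{prop}\label{p.short}
Consider an admissible 4-regular family with weights $(\n_\lambda,q\Leb)$, where $q>0$. Let $b=(0,L)$. For every $\varepsilon>0$, the probability under $\P^b$ that all edges are longer than $\varepsilon$ tends to $0$ as $L\to\infty$.
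\end{prop}
\begin{proof}
Let $\Lambda$ be the total length of the map, and let $A$ be the event that no loop has length at most $\varepsilon$. Given a map in $A$ and a point on one of its edges, insert at this point a vertex with a loop of length at most $\varepsilon$, on a prescribed side. This operation is injective, because the new loop is the only short one. By \eqref{e.CK}, cutting $\n_\lambda^{x,y}$ at a Lebesgue-distributed time gives $\int dz\,\n_\lambda^{x,z}\otimes\n_\lambda^{z,y}$. Therefore
\[
q\;\n_\lambda^{0,0}(\zeta\le\varepsilon)\;\E^b[\Lambda\1_A]\le1 .
\]
It is thus enough to show that $\Lambda\to\infty$ in probability. All degrees are even, so the two legs are connected inside the disc. By Cauchy--Schwarz, on $\{\Lambda\le T\}$ the factor \eqref{e.energy} is at most $e^{-L^2/2T}$. Since $W(b)\ge G(0,L)$, we get
\[
\P^b(\Lambda\le T)\le\kappa\,W(0^2)\,e^{\kappa L-L^2/2T}\longrightarrow0 .\qedhere
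\]
\end{proof}

\section{Decorated maps: characterisation of Markovian laws}\label{s.nonmetric}

We now forget lengths and paths, and keep only the spins at the vertices. Markov families are defined as in Definition~\ref{d.Markov}, with steps of types 1 and 2 only. A step of type 1 reveals the degree and the spin of the new vertex.

\begin{thm}\label{t.nonmetric}
A family of laws on spin-decorated maps is a non-degenerate Markov family if and only if there are a symmetric Borel function $G:S^2\to(0,\infty)$ and $\sigma$-finite measures $\mu_d$ such that
\[
\P^b(\m,d\sigma)=\frac1{W(b)}\prod_{ij\in E(\m)}G(\sigma_i,\sigma_j)\prod_{v\in V_i(\m)}\mu_{\deg v}(d\sigma_v),
\]
with $W(b)<\infty$ for all $b$. These weights are unique up to gauge transformations.
\end{thm}
\begin{proof}
Replace each path by the pair of its endpoints, so that $Q^{x,y}$ is a Dirac mass. Lemmas~\ref{l.positive}--\ref{l.mu} and the concluding argument in the proof of Theorem~\ref{t.main} use only steps of types 1 and 2, so they apply unchanged. The converse is proved as in Proposition~\ref{p.easy}.
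\end{proof}

\begin{rem}
The non-metric result \cite[Theorem 5.12]{AFS26} assumes a quadratic Hamiltonian, continuity in $b$ and the presence of interior vertices. Theorem~\ref{t.nonmetric} assumes \eqref{e.nondeg} instead. It is observed in \cite{AFS26} that the Hamiltonian cannot be recovered for families with no interior vertex. Taking all $\mu_d=0$ above shows that, for non-degenerate families, the remaining freedom is exactly one symmetric function $G$, up to gauge.
\end{rem}

\end{document}
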